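# Faster Search of Relevant Points in Every Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest-neighbor classifier of a labeled set $P\subset\mathbb R^d$ depends only on the *relevant*, or *border*, points of $P$: those whose Voronoi cell shares a wall with a cell of another class. For $n$ points in constant dimension, Flores-Velazco showed how to find the $k$ border points in $O(nk^2)$ time. The fastest known versions of that algorithm still spend linear time on every border point.

For every fixed $d\ge3$, with $m=\lceil d/2\rceil$, we find the border points in time $O\big(n\log k+(nk^m)^{m/(m+1)}\log^{O(1)}n\big)$. This is the optimal $O(n\log k)$ when $k\le n^{1/m^2-\varepsilon}$, a bound previously known only for $d\le 2$. A second algorithm, meant for large $k$, takes time $nk+(nk^2)^{m/(m+1)}$ up to logarithmic factors. In dimensions three and four our bound is $n+n^{2/3}k^{4/3}$ up to such factors. In dimension four, we show that a polynomial improvement for any $k$ would also improve Hopcroft's point–line incidence problem on Cartesian products. General position is not assumed.

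## 1 Introduction

A *training set* is a set $P$ of $n$ points in $\mathbb R^d$, each labeled with a *class*. The nearest-neighbor classifier gives a query point the class of the closest point of $P$. Its space and query time grow with $n$, so it is useful to discard the training points that have no effect on its answers.

For $p\in S\subseteq P$, let $V_S(p)$ be the closed cell of $p$ in the Voronoi diagram of $S$. A *wall* is a $(d-1)$-dimensional intersection of two cells. Its relative interior consists of the points whose nearest points in $S$ are exactly the two that define it. Two points of $P$ are *neighbors* if their cells in the diagram of $P$ share a wall, and *enemies* if their classes differ. A *border point* is a point with a neighbor that is also an enemy. We write $B$ for the set of border points and $k=|B|$. The sets $B$ and $P$ define the same classifier [9]. Throughout, $d\ge3$ is constant, there are at least two classes, and $\tilde O$ hides factors polylogarithmic in the input size. We set
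$$m=\lceil d/2\rceil,\qquad \gamma=\frac{m}{m+1}.$$

We improve the $O(nk^2)$ algorithm of Flores-Velazco [11] for computing $B$, together with its faster variants. Our two algorithms run in time
$$O\big(n\log k+(nk^m)^\gamma\log^{O(1)}n\big)\qquad\text{and}\qquad\tilde O\big(nk+(nk^2)^\gamma\big).$$
The first is optimal for $k\le n^{1/m^2-\varepsilon}$, which in dimensions three and four means $k\le n^{1/4-\varepsilon}$. The table compares the output-sensitive bounds, without logarithmic factors.

| $d$ | Previous [9, 11] | This paper |
|---|---|---|
| 3 | $nk$ | $n+n^{2/3}k^{4/3}$ |
| 4 | $nk+n^{2/3}k^{5/3}$ | $n+n^{2/3}k^{4/3}$ |
| 5 | $nk+n^{2/3}k^{5/3}$ | $\min\{n+n^{3/4}k^{9/4},\ nk+n^{3/4}k^{3/2}\}$ |
| 6 | $nk+n^{3/4}k^{7/4}$ | $\min\{n+n^{3/4}k^{9/4},\ nk+n^{3/4}k^{3/2}\}$ |

For $d=4$, a reduction from an incidence problem matches our bound over the whole range of $k$ (Section 3).

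Two gaps remain. For $d=3$ we have no such reduction, and subquadratic time for $k=\Theta(n)$ is open. For $d\ge5$, in the window $n^{1/(m^2-m-1)}\le k\le n^{1/\lfloor d/2\rfloor}$, our bound is $\tilde O(nk)$. This beats $O(nk^2)$ but only ties the fastest previous variant. For $k=n^\alpha$ with $\alpha>0$ outside that window, the gain over that variant is polynomial.

### 1.1 Previous Work

The border points can be read from the full Voronoi diagram in $O(n^m)$ time [6]. Clarkson [7] gave an output-sensitive bound of $O(\min\{n^3,kn^2\log n\})$. For $d\le2$, Bremner et al. [2] achieved $O(n\log k)$ and showed it to be optimal. Their planar algorithm grows a set of border points by testing its Delaunay circles against the input. Rohrer and Weber [15] proved that in general position $B$ is a smallest subset preserving the classifier, and that finding such a subset is NP-hard for degenerate inputs.

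Eppstein [9] obtained $O(n^2+nk^2)$ time in every fixed dimension. His algorithm starts from the edges of a minimum spanning tree that join enemies. For each selected point $p$, it inverts the enemies of $p$ about $p$ and selects those that become extreme points. Flores-Velazco [11] showed that one arbitrary seed can replace the spanning tree, which gives $O(nk^2)$. With Chan's extreme-point algorithms [3, 4], the time becomes $O(nk\log k)$ for $d=3$ and
$$\tilde O\big(nk+k(nk)^{1-1/(\lfloor d/2\rfloor+1)}\big)$$
for $d>3$. The term $nk$ is left out in [11], but the algorithm spends it, since each step inverts all enemies of a point.

We reuse several ideas. The step that discovers a border point extracts one extreme point from Eppstein's inversion, and the fact that this works from any center is Lemma 1 of [11]. Testing against the points found so far, and paying for each failed test with a new output point, is the scheme of Clarkson [7], Chan [4] and Ottmann et al. [14]. Our first algorithm follows the outline of Bremner et al. [2], and it uses narrow cones in the manner of Yao [16]. The data structures are due to Matoušek [12] and Chan [4].

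## 2 Our Approach

The algorithms of [9, 11] solve a separate problem of size $n$ for each border point. We instead maintain a set $R\subseteq B$ and try to certify that it defines the correct classifier, using data structures shared by all the tests. Each failed test reveals a new border point.

For $p\in P$ let
$$f_p(x)=|p|^2-2p\cdot x=|x-p|^2-|x|^2 .$$
These affine functions order the training points by distance from $x$. Let $\Omega=[-L,L]^d$, with $L$ so large that the interior of $\Omega$ contains $P$ and meets the relative interior of every wall of $P$.

We work in the real RAM. The large parameter $L$, and the small parameters $\eta$ and $\epsilon$ used below, are symbolic. Each comparison is decided as it would be for all sufficiently extreme values, with $L$ chosen first. As usual, this costs a constant factor [8].

**Probes.** Points enter $R$ only through the operation $\mathrm{Probe}(p,x)$. It takes $p\in P$ and $x\in\mathbb R^d$ such that no point of $R$ is strictly closer to $x$ than $p$ is. For an enemy $a$ of $p$, let $a^*=(a-p)/|a-p|^2$. For every $y$,
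$$|y-a|^2-|y-p|^2=|a-p|^2\,\big(1-2(y-p)\cdot a^*\big).\tag{1}$$
If no enemy of $p$ is strictly closer to $x$ than $p$ is, the probe *fails*. Otherwise it *succeeds* and adds to $R$ the enemy $a$ maximizing $u\cdot a^*$, where
$$u=x-p+(\eta,\eta^2,\dots,\eta^d).$$
The infinitesimal $\eta$ only breaks ties, so this maximizer is unique and also maximizes $(x-p)\cdot a^*$.

**The algorithms.** Cover $\mathbb R^d$ by $O(1)$ simplicial cones with apex at the origin and angular diameter at most $30^\circ$. Fix a unit vector $u_K$ in each cone $K$. Loops over $R$ follow the order of insertion and include points added along the way. The procedure Walk, defined before Lemma 6, checks one wall of $R$ against $P$.

> **Algorithm 1.**
> 1. Set $R\gets\emptyset$, choose two enemies $s,t$, and call $\mathrm{Probe}(s,t)$.
> 2. For each $r\in R$:
>    - **(a)** For each cone $K$, repeat until the probe fails: find $x$ maximizing $u_K\cdot x$ over $V_R(r)\cap(r+K)\cap\Omega$, and call $\mathrm{Probe}(r,x)$.
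>    - **(b)** For each enemy $p\in R$ of $r$ inserted before $r$, call $\mathrm{Walk}(p,r)$.
> 3. Return $R$.

> **Algorithm 2.**
> 1. Set $R\gets\emptyset$, choose two enemies $s,t$, and call $\mathrm{Probe}(s,t)$.
> 2. For each $r\in R$ and each enemy $a\in P$ of $r$: while a maximizer $x$ of $f_r-f_a$ over $V_R(r)\cap\Omega$ satisfies $f_a(x)<f_r(x)$, call $\mathrm{Probe}(r,x)$.
> 3. Return $R$.

The analysis has three parts.

- A successful probe always adds a new border point (Lemmas 1 and 2).
- If no probe from a cell of $R$ can succeed, then $R=B$. To ensure this, it suffices that $R$ classify the training points correctly and that its walls between enemies be uncut by $P$ (Lemmas 3 and 4).
- Steps (a) and (b) establish these two conditions with $O(k)$ and $O(k^m)$ queries, respectively (Lemmas 5 and 6).

The running times then follow in Theorems 7 and 8.

**Lemma 1.** *The points of $P$ in any open ball induce a connected subgraph of the neighbor graph.*

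*Proof.* Shrink the ball slightly and move its center $y$ slightly, so that it contains the same points of $P$ and $y$ has a unique nearest point $p_0$. If $p\ne p_0$, then $y$ violates a facet inequality of $V_P(p)$, so some neighbor of $p$ is strictly closer to $y$. Repeating this step leads from any point in the ball to $p_0$ without leaving the ball. ∎

Applying this to a ball containing $P$ shows that every class has a border point. Hence there are at most $k$ classes.

**Lemma 2.** *A successful probe adds a point of $B\setminus R$.*

*Proof.* Suppose $\mathrm{Probe}(p,x)$ adds $a$. By (1), $a$ is strictly closer to $x$ than $p$ is. So $a$ was not in $R$, and $u\cdot a^*>0$. Put $y=p+tu$, with $t$ slightly larger than $1/(2u\cdot a^*)$. Since $a$ is the unique maximizer, (1) gives
$$|y-a|<|y-p|<|y-b|$$
for every other enemy $b$ of $p$. Thus some open ball centered at $y$ contains $p$ and $a$ but no other enemy of $p$. By Lemma 1, $a$ has a neighbor in this ball, and that neighbor has the class of $p$. ∎

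So $R\subseteq B$ at all times, and at most $k$ probes succeed. The initial probe is one of them, since $t$ is an enemy of $s$.

Call a nonempty set $R$ *stable* if, for every $r\in R$ and $x\in V_R(r)\cap\Omega$, no enemy of $r$ in $P$ is strictly closer to $x$ than $r$ is.

**Lemma 3.** *A stable set contains $B$.*

*Proof.* Suppose $p\in B\setminus R$, and let $q$ be a neighboring enemy of $p$. Take a point in the relative interior of their wall and in the interior of $\Omega$, and move it slightly toward $p$. We obtain $x\in\Omega$ whose unique nearest point in $P$ is $p$ and whose unique second nearest point is $q$.

Let $r$ be a nearest point of $R$ to $x$. As $p$ is strictly closer, stability forces $r$ to have the class of $p$. Then $q$ is an enemy of $r$ and is strictly closer to $x$ than $r$ is, contradicting stability. ∎

**Lemma 4.** *A nonempty set $R\subseteq P$ is stable if both of the following hold.*

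- *(A) For every $r\in R$, the cell $V_R(r)$ contains no enemy of $r$ from $P$.*
- *(B) If a point $y$ in the interior of $\Omega$ has exactly two nearest points in $R$, and they are enemies, then no point of $P$ is strictly closer to $y$.*

*Proof.* Suppose an enemy $a$ of $r$ is strictly closer than $r$ to some $x\in V_R(r)\cap\Omega$. Then $a\notin R$. The set
$$Z=\{y\in\operatorname{int}\Omega:\ f_a(y)<f_{r'}(y)\text{ for all }r'\in R\}$$
is open and convex, and it contains $a$. Moving $x$ slightly toward $r$ shows that $Z$ meets the interior of $V_R(r)$. By (A), every cell of $R$ that meets a small neighborhood of $a$ has the class of $a$.

The points with three or more nearest points in $R$ lie in finitely many flats of dimension at most $d-2$. So some segment in $Z$ joins that neighborhood of $a$ to the interior of $V_R(r)$ and avoids these flats. The class assigned by $R$ changes along the segment. Hence some point $y$ on it has exactly two nearest points in $R$, and they are enemies. Since $y\in Z$, this contradicts (B). ∎

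The next lemma lets the search reach disconnected pieces of the class boundary at little cost.

**Lemma 5.** *Step (a) makes $O(k)$ probes in total, and (A) holds when Algorithm 1 ends.*

*Proof.* There is one failed probe for each pair $(r,K)$, and at most $k$ probes succeed.

Consider the moment when $\mathrm{Probe}(r,x)$ fails for the cone $K$, and translate so that $r=0$. Suppose an enemy $a$ of $r$ lies in $V_R(r)\cap K$. Then $a$ is feasible for the linear program defining $x$, so
$$|x|\ge u_K\cdot x\ge u_K\cdot a\ge|a|\cos30^\circ .$$
Both $x$ and $a$ lie in $K$, so $x\cdot a\ge|x||a|\cos30^\circ\ge\frac34|a|^2$. Therefore $|x-a|<|x|$, and the probe would have succeeded. The cones cover $\mathbb R^d$, and cells only shrink as $R$ grows, so (A) holds at the end. ∎

**Walking on a wall.** By convexity, a wall can be checked at its vertices. Testing every vertex that ever appears in the diagram of $R$ would give a bound of $O(k^{\lfloor d/2\rfloor+1})$ tests, a factor $k$ too many when $d$ is even. We therefore arrange that a vertex that passes its test is never destroyed.

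Let $r_1,r_2,\dots$ be the points of $R$ in order of insertion, and put $\epsilon_i=\epsilon^{\,n+1-i}$. Define
$$Q(R)=\{(x,z)\in\Omega\times\mathbb R:\ z\le f_{r_i}(x)+\epsilon_i\text{ for all }r_i\in R\}.$$
Later constraints are relaxed by much more than earlier ones.

The polyhedron $Q(R)$ is simple. Indeed, the constraints of $\Omega$ that are tight at a point have independent normals. So a dependence among the normals of tight constraints must involve some $r_i$. The same dependence holds for the right-hand sides, which makes $\epsilon$ a root of one of finitely many nonzero polynomials. This is impossible for small $\epsilon>0$. We can therefore name each vertex by its $d+1$ tight constraints, and each edge by its $d$ tight constraints.

For enemies $p,q\in R$, let $W(p,q)$ be the face of the current $Q(R)$ on which both of their constraints are tight. It is either empty or a simple polytope of dimension $d-1$. For a vertex $v$ of $W(p,q)$, let $(x_v,z_v)$ be the solution of its $d+1$ equations with $\epsilon=0$. Taking limits gives
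$$x_v\in V_R(p)\cap V_R(q),\qquad z_v=f_p(x_v)=f_q(x_v).$$
Call $v$ *safe* if $z_v\le f_a(x_v)$ for all $a\in P$.

To *test* $v$, find a nearest point $a\in P$ to $x_v$. This decides whether $v$ is safe. If it is not, choose $r\in\{p,q\}$ that is an enemy of $a$ and call $\mathrm{Probe}(r,x_v)$, which succeeds.

> **Walk$(p,q)$.**
> 1. Find a vertex of the current $W(p,q)$ and test it. Repeat until a safe vertex $v_0$ is found, and set $S\gets\{v_0\}$. If $W(p,q)$ is or becomes empty, return.
> 2. For each $v\in S$ and each of the $d-1$ edges of $W(p,q)$ at $v$: find the other endpoint of this edge in the current $W(p,q)$ and test it. Repeat until that endpoint is safe, and add it to $S$ if it is new.

**Lemma 6.** *All calls to Walk together make $O(k^m)$ tests, and (B) holds when Algorithm 1 ends.*

*Proof.* A vertex $v$ that exists when $|R|=i$ differs from $(x_v,z_v)$ by $O(\epsilon_i)$, with a constant depending only on $P$. So there is a constant $C=C(P)$ such that, if this vertex $v=(x,z)$ is safe, then
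$$z\le f_a(x)+C\epsilon_i\qquad\text{for all }a\in P.\tag{2}$$
Since $C\epsilon_i<\epsilon_j$ for $j>i$, a safe vertex strictly satisfies every later constraint. It remains a vertex, with the same tight constraints, until the end. An edge with two safe endpoints also remains.

When $\mathrm{Walk}(p,q)$ completes Step 2, the set $S$ is nonempty and closed under adjacency in $W(p,q)$. The graph of a polytope is connected, so $S$ is its whole vertex set. By (2) and convexity, from then on
$$z\le f_a(x)+C\epsilon\qquad\text{for all }(x,z)\in W(p,q),\ a\in P.\tag{3}$$
If the walk returns in Step 1, then $W(p,q)$ stays empty and (3) holds trivially.

Let $y$ be as in (B) for the final $R$, with nearest points $p$ and $q$. The algorithm has walked on this pair, and its run is the same for all small $\epsilon$. At $(y,f_p(y))$, all unperturbed constraints other than those of $p$ and $q$ are strict. Hence $W(p,q)$ contains points converging to $(y,f_p(y))$ as $\epsilon\to0$. Now (3) gives $f_p(y)\le f_a(y)$ for all $a\in P$, which is (B).

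At most $k$ tests find an unsafe vertex. Each walk makes at most $1+(d-1)|S|$ other tests. Every member of $S$ is a vertex of the final $Q(R)$, and it occurs in at most $\binom{d+1}2$ walks. This polyhedron has at most $k+2d$ facets in $\mathbb R^{d+1}$, so it has $O(k^m)$ vertices by the upper bound theorem. There are $O(k^2)$ walks and $m\ge2$, which proves the count. ∎

We use two known results on online queries in $\mathbb R^{d+1}$, noting that $\lfloor(d+1)/2\rfloor=m$. Both bounds include preprocessing, and the number of operations need not be known in advance.

**Fact R** (Chan [4]). *In an intersection of $N$ halfspaces, $q\ge 2$ ray-shooting queries from interior points take total time $O\big(N\log q+((Nq)^\gamma+q)\log^{O(1)}(2N)\big)$. Each query returns a bounding hyperplane that the ray hits first, if there is one.*

**Fact L** (Matoušek [12], Chan [4]). *Starting with no halfspaces, a sequence of at most $h$ insertions and at most $q$ linear programming queries, where $q\ge h$, takes total time $O\big((q+(hq)^\gamma)\log^{O(1)}q\big)$. Each query returns an optimal vertex and its defining constraints.*

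A query in Fact L can be restricted to the face where $O(1)$ given constraints are tight, by subtracting a symbolically large multiple of their slacks from the objective. This also detects whether the face is empty. The general position assumed in [4] is supplied by a further symbolic perturbation [8]. It only breaks ties among correct answers, and our algorithms accept any such choice.

**Theorem 7.** *Algorithm 1 computes the border points in time*
$$O\big(n\log k+(nk^m)^\gamma\log^{O(1)}n\big).$$

*Proof.* Lemmas 2–6 show that the output is $B$. For the running time, let $q=O(k^m)$ be the number of tests plus $k^2$. Since $q=O(n^m)$, we have $q=O((nq)^\gamma)$.

*Linear programs.* Step (a) solves $O(k)$ programs of size $O(k)$, in $O(k^2)$ total time [13]. Each vertex requested by a walk is found by one query on a face of $Q(R)$. By Fact L these queries cost $\tilde O(q+(kq)^\gamma)$. Maintaining the sets $S$ in search trees costs $\tilde O(q)$.

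*Tests.* A nearest point of $P$ to $x$ is found by shooting upward from $(x,-|x|^2-1)$ in the polyhedron $\{(y,z):z\le f_a(y)\text{ for all }a\in P\}$. By Fact R all tests cost $O(n\log k)+\tilde O((nq)^\gamma)$, apart from their probes.

*Probes.* There are $O(k)$ probes. Split $P$ into its at most $k$ classes $P_c$, in $O(n\log k)$ time, and apply Fact R separately to each polyhedron
$$\{(y,z):z\le f_a(y)\text{ for all }a\in P_c\}.$$
If $p\notin P_c$, this polyhedron contains $(p,f_p(p))$ in its interior. By (1), the ray $t\mapsto(p+tu,f_p(p+tu))$ meets the hyperplane of $a$ exactly when $u\cdot a^*>0$, and then at $t=1/(2u\cdot a^*)$. So a probe needs one ray per enemy class: the earliest hit overall is the only candidate, and (1) decides whether the probe succeeds. By concavity, $\sum_c(|P_c|k)^\gamma\le kn^\gamma$. All probes therefore cost
$$O(n\log k)+\tilde O(kn^\gamma+k^2).$$
Finally $kn^\gamma\le(nk^2)^\gamma\le(nq)^\gamma$, because $\gamma\ge2/3$. The total is $O(n\log k)+\tilde O((nq)^\gamma)$. ∎

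**Theorem 8.** *Algorithm 2 computes the border points in time $\tilde O\big(nk+(nk^2)^\gamma\big)$.*

*Proof.* Once the loop for a pair $(r,a)$ ends, $f_r\le f_a$ on $V_R(r)\cap\Omega$. This stays true as the cell shrinks. So the final $R$ is stable, and it equals $B$ by Lemmas 2 and 3.

Every probe of Algorithm 2 succeeds, so there are $k$ of them. Performing each by a scan of $P$ costs $O(nk)$ in total. There are at most $nk+k$ linear programs. Each is a query on the facet of $r$ in the single polyhedron
$$\{(x,z)\in\Omega\times\mathbb R:\ z\le f_{r'}(x)\text{ for all }r'\in R\},$$
which undergoes $k+2d$ insertions. Fact L gives the bound. ∎

**Corollary 9.** *For every fixed $d\ge3$, the border points can be computed in time*
$$O(n\log k)+\tilde O\Big(\min\big\{(nk^m)^\gamma,\ nk+(nk^2)^\gamma\big\}\Big).$$
*There is a constant $c=c(d)$ such that this is $O(n\log k)$ whenever $k\le n^{1/m^2}/\log^c n$. In that range the bound is optimal in the algebraic computation tree model.*

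*Proof.* Interleave the two algorithms and stop when one finishes. The second claim follows from
$$(nk^m)^\gamma=n\,(k^{m^2}/n)^{1/(m+1)}.$$
Computing the class boundary in the plane requires $\Omega(n\log k)$ time [2], and that boundary can be built from $B$ in $O(k\log k)=o(n)$ time. Placing a planar instance in a coordinate plane of $\mathbb R^d$ does not change its border points, so the lower bound transfers. ∎

## 3 A Barrier in Four Dimensions

If $n$ points in $\mathbb R^5$ have $k$ extreme points, these can be found in $\tilde O(n+(nk)^{2/3})$ time [4]. One might hope for the same bound for border points in $\mathbb R^4$, where Theorem 7 gives $\tilde O(n+(nk^2)^{2/3})$. The obstacle is that $O(k)$ training points can encode a grid of $k^2$ points.

In the *grid incidence problem* we are given nonempty sets $X,Y$ of at most $h$ integers each, and $N\ge h$ lines $\alpha x+\beta y=\tau$ with integer coefficients. We must decide whether some line contains a point of $X\times Y$. This is Hopcroft's problem for a Cartesian product, and the algorithms for that problem (see [5]) take $\tilde O(N+N^{2/3}h^{4/3})$ time. The case of parallel lines is 3SUM, recently solved in truly subquadratic time [1]. We know of no polynomial improvement for lines of arbitrary slopes. Our reduction squares the equations of the lines, as in Erickson's reduction from Hopcroft's problem to halfspace emptiness [10].

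Axis-parallel lines are handled by binary search. Split the other lines by the sign of their slope and reflect one group. This gives two instances in which $\alpha,\beta\ge1$. In each, translate in the $x$-direction so that $X\cap Y=\emptyset$. Let $U\ge2$ bound the absolute values of all the resulting integers. Put $\theta=U^{-c}$ for a large absolute integer constant $c$, and $\delta=\theta^2$. Exponents written as $O(1)$ below do not depend on $c$.

In this section $x$ and $y$ are scalar variables, and $w=x-y$. With each polynomial of the form
$$g=(x-\sigma w)^2+g_1x+g_2y+g_3$$
we associate the point $p=(\sigma,\delta g_1,\delta g_2,\delta g_3)\in\mathbb R^4$ and the polynomial
$$\hat g=g+\delta^2(g_1^2+g_2^2+g_3^2)\,w^2=|p|^2w^2-2p_1xw+\frac{p_2x+p_3y+p_4}{\delta}+x^2 .$$
The polynomials $w^2,xw,x,y,1,x^2$ form a basis for the polynomials of degree at most two. Let $\Lambda$ range over the linear functionals on this space with $\Lambda(w^2)>0$. Then the maps $p\mapsto\Lambda(\hat g)$ are exactly the maps
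$$p\mapsto\mu\,(|p-o|^2-\rho),\qquad\mu>0,\ o\in\mathbb R^4,\ \rho\in\mathbb R.\tag{4}$$

The training set consists of the points associated with the following polynomials.

- **Blue points.** For each $x_0\in X$, writing $\xi=x-x_0$, take $\xi^2-\theta^2$.
- **Red guards.** For each $x_0\in X$, take $\xi^2+1$, $\xi^2\pm\xi$ and $(\xi\pm\theta w)^2$. For consecutive elements $y',y''$ of $Y\cup\{\pm10U^2\}$, take $(y-y')(y-y'')$.
- **Red line points.** For each line $\ell$, take
$$g_\ell=\frac{(\alpha x+\beta y-\tau-\frac14)^2-\frac14}{(\alpha+\beta)^2}.$$

All of these have the required form. Line points have $\sigma=\beta/(\alpha+\beta)\in[1/(2U),1)$, and the others have $\sigma\in\{0,\pm\theta,1\}$. Polynomials of different types are distinct, and we merge duplicates within a type. The coefficients of each $g$ are at most $U^{O(1)}$ in absolute value, so those of $\hat g-g$ are at most $\theta^4U^{O(1)}$.

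**Lemma 10.** *If there is an incidence, some line point is a border point.*

*Proof.* Suppose $\ell$ contains $(x_0,y_0)\in X\times Y$, and let $\Lambda$ be evaluation at this point. Then $\Lambda(w^2)>0$, since $x_0\ne y_0$. Every guard is nonnegative on $X\times Y$, so $\Lambda(\hat g)\ge0$ for guards. The blue polynomial of $x_0$ has value $-\theta^2$, and $g_\ell$ has value $-3/(16(\alpha+\beta)^2)$. For large $c$, both values stay negative when $g$ is replaced by $\hat g$.

By (4), some open ball contains a blue point and a line point but no guard. By Lemma 1 it contains two neighboring enemies, and the red one is a line point. ∎

**Lemma 11.** *If there is no incidence, no line point is a border point.*

*Proof.* Suppose the point of a line $\ell$ is a neighbor of the blue point of $x_0$. By (4), an empty ball through these two points gives a functional $\Lambda\ne0$ with $\Lambda(\hat g)\ge0$ for all training points, and with equality for these two. Scale $\Lambda$ so that its largest absolute value on the six monomials is $1$. Call a number *negligible* if its absolute value is at most $\theta U^{O(1)}$. We show that $\Lambda$ is negligible on all six monomials, which is a contradiction for large $c$.

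For large $c$, we have $|\Lambda(\hat g)-\Lambda(g)|\le\theta^2$ for every training point. Thus $|\Lambda(g_\ell)|\le\theta^2$, and $\Lambda(g)\ge-\theta^2$ for every guard. The blue point gives $|\Lambda(\xi^2)|\le2\theta^2$. Using $\Lambda(w^2)\le4$, the five guards of $x_0$ give
$$\Lambda(1)\ge-3\theta^2,\qquad|\Lambda(\xi)|\le3\theta^2,\qquad|\Lambda(\xi w)|\le4\theta .$$
Let $g$ be any polynomial of degree at most two with coefficients bounded by $U^{O(1)}$. The difference $g(x,y)-g(x_0,y)$ is a combination of $\xi$, $\xi^2$ and $\xi w$ with coefficients bounded by $U^{O(1)}$. Hence
$$\Lambda(g)-\Lambda\big(g(x_0,y)\big)\text{ is negligible.}\tag{5}$$

Let $y^*=(\tau+\frac14-\alpha x_0)/\beta$, and let $y_0$ be an element of $Y$ nearest to $y^*$. Let $y^-<y_0<y^+$ be the adjacent elements of $Y\cup\{\pm10U^2\}$, so that $G^\pm=(y-y_0)(y-y^\pm)$ are guards. The number $s=2y^*-y_0$ lies in $[y^-,y^+]$, by the choice of $y_0$ and because $|s|\le10U^2$. It is an odd integer divided by $2\beta$, so its distance from every integer is at least $1/(2\beta)$. Therefore
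$$s=\lambda y^-+(1-\lambda)y^+,\qquad\lambda,\,1-\lambda\ge\frac1{40U^3}.$$
The identity $(y-y^*)^2=(y-y_0)(y-s)+(y_0-y^*)^2$ now gives
$$g_\ell(x_0,y)=\frac{\beta^2}{(\alpha+\beta)^2}\Big(\lambda G^-+(1-\lambda)G^++\kappa\Big),\qquad\kappa=(y_0-y^*)^2-\frac1{4\beta^2}.$$
Since $(x_0,y_0)\notin\ell$, we have $\beta|y_0-y^*|\ge3/4$, and so $\kappa\ge5/(16\beta^2)$.

Thus $g_\ell(x_0,y)$ is a combination of $G^-$, $G^+$ and $1$ with positive coefficients between $U^{-O(1)}$ and $U^{O(1)}$. By (5), $\Lambda$ is negligible on this combination. Each of $\Lambda(G^-)$, $\Lambda(G^+)$ and $\Lambda(1)$ is at least $-3\theta^2$, so all three are negligible. From $G^--G^+=(y^+-y^-)(y-y_0)$ we see that $\Lambda(y)$ is negligible, and then $G^+$ shows the same for $\Lambda(y^2)$. Finally, (5) extends this to $x$, $xy$ and $x^2$. ∎

**Theorem 12.** *Suppose the border points of two-class training sets in $\mathbb R^4$ can be found in time $T(n,k)$, where $T$ is nondecreasing and time-constructible. Then the grid incidence problem can be solved in time*
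$$O\big(N\log N+T(O(N),O(h))\big).$$

*Proof.* Each of the two training sets is built in $O(N\log N)$ time, and its coordinates are rationals of $O(\log U)$ bits. It has $n=O(N)$ points, of which $k_0=O(h)$ are not line points. Run the assumed algorithm for $T(n,k_0)$ steps. If it does not finish, then $k>k_0$, so some line point is a border point. If it finishes, check whether the output contains a line point. By Lemmas 10 and 11, this decides whether there is an incidence. ∎

In $\mathbb R^4$, Theorem 7 is therefore optimal up to logarithmic factors for $k\le n^{1/4}$. For $k=n^\alpha$ with $1/4<\alpha\le1$, any polynomial improvement would give one over the $N^{2/3}h^{4/3}$ bound for grid incidences with $h=N^\alpha$.

## References

1. J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
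2. D. Bremner, E. Demaine, J. Erickson, J. Iacono, S. Langerman, P. Morin, and G. Toussaint. Output-sensitive algorithms for computing nearest-neighbour decision boundaries. *Discrete Comput. Geom.* 33:593–604, 2005.
3. T. M. Chan. Optimal output-sensitive convex hull algorithms in two and three dimensions. *Discrete Comput. Geom.* 16:361–368, 1996.
4. T. M. Chan. Output-sensitive results on convex hulls, extreme points, and related problems. *Discrete Comput. Geom.* 16:369–387, 1996.
5. T. M. Chan and D. W. Zheng. Hopcroft's problem, log* shaving, 2D fractional cascading, and decision trees. *Proc. SODA*, 2022.
6. B. Chazelle. An optimal convex hull algorithm in any fixed dimension. *Discrete Comput. Geom.* 10:377–409, 1993.
7. K. L. Clarkson. More output-sensitive geometric algorithms. *Proc. FOCS*, 695–702, 1994.
8. H. Edelsbrunner and E. P. Mücke. Simulation of simplicity. *ACM Trans. Graph.* 9:66–104, 1990.
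9. D. Eppstein. Finding relevant points for nearest-neighbor classification. *Proc. SOSA*, 68–78, 2022.
10. J. Erickson. On the relative complexities of some geometric problems. *Proc. CCCG*, 1995.
11. A. Flores-Velazco. Improved search of relevant points for nearest-neighbor classification. arXiv:2203.03567, 2022.
12. J. Matoušek. Linear optimization queries. *J. Algorithms* 14:432–448, 1993.
13. N. Megiddo. Linear programming in linear time when the dimension is fixed. *J. ACM* 31:114–127, 1984.
14. T. Ottmann, S. Schuierer, and S. Soundaralakshmi. Enumerating extreme points in higher dimensions. *Nordic J. Comput.* 8:179–192, 2001.
15. J. Rohrer and S. Weber. Reducing nearest neighbor training sets optimally and exactly. arXiv:2302.02132, 2023.
16. A. C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.* 11:721–736, 1982.
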